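\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\GF}{G_{\mathrm{F}}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The Feynman propagator from energy estimates]{The Feynman propagator on
asymptotically Minkowski spacetimes: a construction from energy estimates}
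\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baskin, Doll and Gell-Redman constructed the Feynman propagator for the massive
Klein--Gordon operator with an asymptotically static potential and proved its
microlocal Hadamard property. We give a short proof which uses neither the
3sc-calculus nor microlocal propagation estimates at infinity. Positive time
frequencies are propagated forward, negative ones backward, and the error is a
compact operator on the space of solutions. The same argument covers curved
metrics, first order perturbations and bound states.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $g$ be a Lorentzian metric on $\RR^{n+1}$ which tends to the Minkowski
metric at infinity, and consider the Klein--Gordon operator
\[
  P=\square_g-m^2-V,\qquad m>0,
\]
with a perturbation $V$ that need not decay in time. Baskin, Doll and
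Gell-Redman \cite{BDG2} constructed the Feynman propagator of $P$ from the
many-body microlocal estimates of their earlier paper \cite{BDG1}. We construct
the same operator from the energy inequality and the conservation of charge.

We write $x=(t,z)$, with dual variable $\xi=(\tau,\zeta)$. On Minkowski space
$\square_g=D_t^2-\Delta$, where $D=-i\partial$ and $\Delta\geq0$. Let
$p=g^{-1}(\xi,\xi)$, let $\Sigma=\{p=0,\ \xi\neq0\}$, and let $\Phi_\lambda$ be
the Hamilton flow of $p$. The following is \cite[Theorem~1.1]{BDG2}.

\begin{theorem}\label{thm:main}
Let $g$ be the Minkowski metric and let $V=V_0(z)+V_1(t,z)$, where
$V_0\in S^{-1}(\RR^n)$ and $V_1$ are real and
$|\partial_t^k\partial_z^\alpha V_1|\lesssim\ang{x}^{-1-k}\ang{z}^{-|\alpha|}$
for all $k,\alpha$. Suppose that the spectrum of $\Delta+m^2+V_0$ is purely
absolutely continuous. Then there is a continuous operator
$\GF\colon\cE'\to\cS'$ such that every $f\in\cE'$ satisfies
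$P\GF f=\GF Pf=f$ and
\begin{equation}\label{eq:hadamard}
  \WF(\GF f)\subset\WF(f)\cup\bigcup_{\lambda\geq0}
  \Phi_\lambda\bigl(\WF(f)\cap\Sigma\bigr).
\end{equation}
\end{theorem}

These properties do not determine $\GF$. As in \cite{BDG2}, it is singled out as
the inverse of $P$ between weighted Sobolev spaces, and it exists in greater
generality. Let $V$ be a differential operator of order at most one, and assume
the following.
\begin{enumerate}
\item[(A1)] The metric $g$ is globally hyperbolic, and $P$ is formally
self-adjoint with respect to $\gamma\,dx$, where $\gamma=|\det g|^{1/2}$.
\item[(A2)] There are $r\in(0,1]$ and real functions $V_\pm(z)$, bounded with all
derivatives, with the following property. If $H_\pm=\Delta+m^2+V_\pm$ and
$P_\pm=D_t^2-H_\pm$, then each coefficient $c$ of $P-P_\pm$ satisfies
\begin{equation}\label{eq:coeff}
  |\partial_t^k\partial_z^\alpha c|\lesssim\ang{x}^{-r-k}
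  \quad\text{on }\{\pm t\geq0\},\text{ for all }k,\alpha.
\end{equation}
\item[(A3)] $H_\pm\geq\mu^2$ for some $\mu>0$.
\end{enumerate}

Set $H^s_w=\{u: wu\in H^s(\RR^{n+1})\}$, and write $H^{s,\ell}$ when
$w=\ang{x}^\ell$. For $s\in\RR$ and $\ell_0<-1/2<\ell_+$, let
\[
  w_\pm=\ang{x}^{(\ell_++\ell_0)/2}\bigl(\ang{t}\mp t\bigr)^{(\ell_+-\ell_0)/2},
  \qquad \cU_\pm=H^s_{w_\pm},\qquad \cF_\pm=H^{s-1}_{\ang{x}w_\pm}.
\]
Up to constant factors, $w_\pm$ increases with $\ell_0$ and $\ell_+$, lies between
$\ang{x}^{\ell_0}$ and $\ang{x}^{\ell_+}$, and satisfies, for each $\epsilon>0$,
\begin{equation}\label{eq:weights}
  w_\pm\asymp\ang{x}^{\ell_0}\ \text{ on }\{\pm t\geq\epsilon|x|\},\qquad
  w_\pm\asymp\ang{x}^{\ell_+}\ \text{ on }\{\mp t\geq\epsilon|x|\}.
\end{equation}
Choose $\chi_\pm\in C^\infty(\RR)$ with $\chi_++\chi_-=1$ and $\chi_\pm(\tau)=0$
for $\pm\tau\leq-\mu/2$, and put $\tilde\chi_\pm(\tau)=\chi_\pm(\tau\pm2\mu)$.
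With each condition imposed for both signs, define
\[
  \cY=\{f\in\cS':\tilde\chi_\pm(D_t)f\in\cF_\pm\},\qquad
  \cX=\{u\in\cS':\chi_\pm(D_t)u\in\cU_\pm,\ Pu\in\cY\}.
\]
These are Hilbert spaces in their natural norms. We have $\cX\subset H^{s,\ell_0}$
and $H^{s-1,\ell_++1}\subset\cY\subset H^{s-1,\ell_0+1}$. An element of $\cX$ decays
faster than the threshold rate $-1/2$ at positive frequencies in the past and at
negative frequencies in the future. This is the Feynman condition.

\begin{theorem}\label{thm:general}
Assume \textup{(A1)--(A3)}.
\begin{enumerate}
\item[(i)] For all $s\in\RR$ and $\ell_0<-1/2<\ell_+$, the map $P\colon\cX\to\cY$
is an isomorphism.
\item[(ii)] The inverses $\GF$ for different $s,\ell_0,\ell_+,\mu,\chi_\pm$ agree on
their common domain.
\item[(iii)] The inclusion \eqref{eq:hadamard} holds for all $f\in\cE'$.
\end{enumerate}
\end{theorem}

The self-adjoint differential perturbations with $H_\pm>0$ in
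\cite[Theorems~5.1 and~7.3]{BDG2} satisfy (A1)--(A3) with $r=1$. We thus recover
Theorem~\ref{thm:main} together with its extensions to curved metrics, first order
terms, different limits $V_\pm$, and bound states. Bound states require no extra
decay, and nothing is assumed about the spectral type of $H_\pm$.

In Section~\ref{sec:comparison} we check that $\GF$ is the propagator of
\cite{BDG2}. We also deduce invertibility on the spaces of
\cite[Theorem~5.1]{BDG2} for explicit localizers and $\ell_+-\ell_0\leq1$. Some
refinements in the body of \cite{BDG2}, which are not part of
Theorem~\ref{thm:main}, are not reproved here. They concern general localizers
(in particular those with arbitrarily small microsupport), the wavefront set at
infinity, pseudodifferential $V$, and negative eigenvalues of $H_\pm$.

The idea of the proof is as follows. Let $G_+$ and $G_-$ be the forward and
backward propagators. If $P=D_t^2-H$ is static, its Feynman propagator has kernel
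$\frac i2H^{-1/2}e^{i|t-t'|\sqrt H}$ and equals $G_+\Pi_++G_-\Pi_-$, where
$\Pi_\pm=\chi_\pm(D_t)$. In general $\Pi_\pm$ does not commute with $P$, but the
Feynman condition still says that $\Pi_+u$ is a forward solution and $\Pi_-u$ a
backward one. The equation $Pu=f$ then becomes
\begin{equation}\label{eq:integral}
  u=G_+\Pi_+f+G_-\Pi_-f+Ku,\qquad K=(G_+-G_-)[P,\Pi_+].
\end{equation}
The function $\chi_+$ varies only where $\tau^2$ lies below the spectrum of
$H_\pm$. For this reason $[P,\Pi_+]$ maps solutions of $Ph=0$ to Schwartz
functions. This one fact makes $K$ compact on solutions and also gives
\eqref{eq:hadamard}. Conservation of charge shows that $1-K$ is injective.

\subsection{Related work}

Combining forward and backward parametrices by a microlocal partition of unity
goes back to Duistermaat--H\"ormander \cite{DH}. Their parametrix can be corrected
to a non-unique exact inverse on any globally hyperbolic spacetime, without
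control at infinity; see Islam--Strohmaier \cite{IS}. The description of the
Feynman propagator through threshold weights is due to Gell-Redman--Haber--Vasy
\cite{GHV} and Vasy \cite{Va}. Imposing them by a localizer is taken from
\cite{BDG2}, and Proposition~\ref{prop:causal} is a variant of the causal
estimates of \cite{BDG1}.

Closest to our argument is that of G\'erard--Wrochna \cite{GW1,GW2}, for short
range perturbations decaying in both space and time. They too combine the Fredholm
alternative with the charge. Their compact error comes from a pseudodifferential
diagonalization of the Cauchy evolution to all orders, which they also applied to
asymptotically static spacetimes \cite{GW3}. Here the single multiplier
$\chi_+(D_t)$ takes the place of that diagonalization.

The use of the charge for uniqueness appears in \cite{Va,GW2,BDG2}, and is traced
in \cite{GW2} to Isozaki. Derezi\'nski--Siemssen \cite{DS} use it, in the language
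of Krein spaces, to construct the in-out propagator of abstract asymptotically
stationary equations. Other geometries are treated by Molodyk--Vasy \cite{MV} and
by Amar \cite{Am}, who also uses cutoffs in the time frequency. Our contribution
is the reduction to \eqref{eq:integral} and its solution by
Lemma~\ref{lem:low}.

\subsection*{Outline of the paper}
Section~\ref{sec:causal} bounds $G_\pm$ by energy estimates, and
Section~\ref{sec:localizers} estimates $[P,\Pi_+]$. We solve \eqref{eq:integral}
in Section~\ref{sec:construction} and prove \eqref{eq:hadamard} in
Section~\ref{sec:regularity}. Section~\ref{sec:comparison}, which is not used in
these proofs, makes the comparison with \cite{BDG2}.

\section{The causal propagators}\label{sec:causal}

\subsection{Standard tools}

A \emph{weight} is a smooth $w>0$ with $|\partial^\alpha w|\lesssim w$ for all
$\alpha$ and $w(x)\lesssim\ang{x-x'}^Nw(x')$ for some $N$. An operator has
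\emph{order} $(k,l)$ if it maps $H^s_w$ continuously to $H^{s-k}_{\ang{x}^{-l}w}$
for all $s$ and all weights $w$. We put $H^{s,\infty}=\bigcap_\ell H^{s,\ell}$ and
$H^{s,-\infty}=\bigcup_\ell H^{s,\ell}$. We use the following classical facts.

\begin{enumerate}
\item[(T1)] If $b(x,\xi)$ and all its derivatives are
$O(\ang{\xi}^k\ang{x}^l)$, then $b(x,D)$ has order $(k,l)$
\cite[Chapter~4]{Zw}. If $l=0$ and $b(x,D)\colon H^k\to L^2$ is invertible, the
inverse has a symbol of the same kind with $-k$ in place of $k$ \cite{Be}.
\item[(T2)] The operator $P$ has a microlocal parametrix where it is elliptic,
with symbol bounds uniform in $x$ if the ellipticity is uniform. The set
$\WF(u)\setminus\WF(Pu)$ lies in $\Sigma$ and is invariant under the flow in
$\Sigma\setminus\WF(Pu)$ \cite[Sections~18.1 and~26.1]{Ho}.
\item[(T3)] On a globally hyperbolic spacetime there are continuous operators
$G_\pm\colon\cE'\to\mathcal D'$, adjoint to each other, with
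$PG_\pm f=G_\pm Pf=f$ and $\supp G_\pm f\subset J^\pm(\supp f)$. Here $J^\pm$
denotes the causal future and past. They map $H^{s-1}_{\mathrm{comp}}$
continuously to $H^s_{\mathrm{loc}}$ \cite[Chapter~3]{BGP},
\cite[Section~6.5]{DH}. No past or future inextendible causal curve stays in a
compact set \cite[Chapter~14]{ON}.
\end{enumerate}

\subsection{Geometry near infinity}

By (A2) we can fix $R_0$ such that the following hold on $\{|x|\geq R_0\}$:
$\partial_t$ is timelike, $g^{00}\geq1/2$, the spatial block satisfies
$(-g^{jk})\geq1/2$, causal vectors satisfy $|\dot t|\geq|\dot z|/2$, and
\begin{equation}\label{eq:elliptic}
  |p(x,\xi)|\geq|\zeta|^2/2\quad\text{if }|\tau|\leq|\zeta|/2 .
\end{equation}
We orient time by $\partial_t$ in this region. Let $\Sigma_+$ and $\Sigma_-$ be
the parts of $\Sigma$ where the flow is future and past directed. Over
$\{|x|\geq R_0\}$ we have $\Sigma_\pm\subset\{\pm\tau>|\zeta|/2\}$. Following a
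causal curve before its first and after its last visit to $\{|x|\leq R_0\}$, we
find
\begin{equation}\label{eq:speed}
  (t',z')\in J^+(t,z)\quad\Longrightarrow\quad t'-t\geq|z'-z|/2-C.
\end{equation}

Choose $\kappa\in C^\infty$, supported in $\{|x|\geq R_0+1\}$, such that
$Z=\supp(1-\kappa)$ is a closed ball, and choose $T_0$ with
$Z\subset\{|t|<T_0\}$. In the setting of Theorem~\ref{thm:main} one can simply take
$\kappa=1$, and all terms below involving $Z$ or $1-\kappa$ disappear.

\subsection{The energy estimate}

Let $|v|_k(t)=\sum_{|\alpha|\leq k}\|D_x^\alpha v(t)\|_{L^2(\RR^n)}$, time
derivatives included, and let $|v|_{-1}=0$. By (A1),
\begin{equation}\label{eq:form}
  \gamma P=D_t\,a\,D_t+BD_t+D_tB-L,
\end{equation}
where $a=\gamma g^{00}$, and $B(t)$, $L(t)$ are symmetric differential operators
on $\RR^n$ of orders one and two. The coefficients of $a-1$, $B$ and $L-H_\pm$
satisfy \eqref{eq:coeff}.

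\begin{lemma}\label{lem:energy}
Let $v$ be smooth and supported in $\supp\kappa$, with every $|v|_j$ locally
bounded. For $k\geq1$ we have, uniformly in $t_0\leq t$,
\[
  |v|_k(t)\lesssim|v|_k(t_0)+\int_{t_0}^t|Pv|_{k-1}(t')\,dt'.
\]
\end{lemma}

\begin{proof}
With inner products in $L^2(\RR^n)$, set
\[
  e(v)=\ang{a\dot v,\dot v}+\ang{Lv,v}+M\ang{t}^{-2}\|v\|^2.
\]
If $M$ is large, then $e(v)\asymp|v|_1^2$ uniformly in $t$. For large $|t|$ this
follows from (A2) and (A3). For bounded $t$ it follows from the positivity of
$g^{00}$ and $(-g^{jk})$ on $\supp\kappa$. By \eqref{eq:form}, the time derivative
of the first two terms of $e(v)$ is
\[
  -2\Re\ang{\gamma Pv,\dot v}-\ang{\dot a\dot v,\dot v}
  -2\Re\ang{i\dot Bv,\dot v}+\ang{\dot Lv,v}.
\]
Hence
\begin{equation}\label{eq:de}
  |\partial_te(v)|\lesssim\ang{t}^{-1-r}e(v)+|Pv|_0\,e(v)^{1/2}.
\end{equation}

Let $e_k=\sum_{j<k}e(D_t^jv)$. Apply $D_t^j$ to the expression \eqref{eq:form} for
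$\gamma Pv$ and use the uniform ellipticity of $L$ near $\supp\kappa$. For
$j=k-2,\dots,0$ this gives, with norms on $\RR^n$,
\[
  \|D_t^jv\|_{H^{k-j}}\lesssim\|D_t^{j+1}v\|_{H^{k-j-1}}
  +\|D_t^{j+2}v\|_{H^{k-j-2}}+|Pv|_{k-2}+|v|_{k-1}.
\]
By induction, $|v|_k\lesssim e_k^{1/2}+|Pv|_{k-2}$. The commutator $[P,D_t^j]$ has
order $j+1$ and coefficients $O(\ang{t}^{-1-r})$. So \eqref{eq:de}, applied to each
$D_t^jv$, yields
\[
  |\partial_te_k|\lesssim\ang{t}^{-1-r}e_k+|Pv|_{k-1}\,e_k^{1/2}.
\]
Since $\ang{t}^{-1-r}$ is integrable, Gronwall's inequality bounds $e_k^{1/2}(t)$
as required. The term $|Pv|_{k-2}(t)$ is bounded by integrating its derivative
from $t_0$.
\end{proof}

\subsection{Weighted estimates}

Let $1=\sum_{j\geq0}\eta_j$ be a dyadic partition of unity, with
$\ang{x}\asymp2^j$ on $\supp\eta_j$, and let $\eta_{\leq j}=\sum_{i\leq j}\eta_i$.

\begin{proposition}\label{prop:causal}
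The operators $G_\pm$ extend to bounded maps $\cF_\pm\to\cU_\pm$ with $PG_\pm=1$,
and
\begin{equation}\label{eq:left}
  u\in\cU_\pm,\quad Pu\in\cF_\pm\quad\Longrightarrow\quad u=G_\pm Pu.
\end{equation}
If $f\in\cS$, then each $|G_\pm f|_k$ is bounded and tends to zero as
$t\to\mp\infty$.
\end{proposition}

\begin{proof}
We treat $G_+$. First let $s\geq1$ be an integer, $f\in C_c^\infty$ and $u=G_+f$.
By \eqref{eq:speed}, $\supp u$ meets each half-space $\{t\leq t_1\}$ in a compact
set. Lemma~\ref{lem:energy} gives
\begin{equation}\label{eq:duhamel}
  |\kappa u|_s(t)\lesssim\int_{-\infty}^t\bigl|\kappa f+[P,\kappa]u\bigr|_{s-1}\,dt'.
\end{equation}
The term $[P,\kappa]u$ is supported in $Z$, so it is absent for $t\leq-T_0$. To
estimate $u$ on $Z$, take $\theta(t)$ equal to $0$ for $t\leq-T_0-1$ and to $1$ for
$t\geq-T_0$. Then $\theta u=G_+(\theta f+[P,\theta]u)$. Only the part of this source
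near the bounded set $J^-(Z)\cap\supp\theta$ affects $Z$. So (T3) and
\eqref{eq:duhamel} give, for a fixed ball $Z'$,
\[
  \|u\|_{H^s(Z)}\lesssim\|f\|_{H^{s-1}(Z')}+\int_{-\infty}^{-T_0}|f|_{s-1}\,dt.
\]
Consequently, for every nonincreasing weight $\nu(t)$,
\begin{equation}\label{eq:sup}
  \sup_t\nu(t)|\kappa u|_s(t)+\|u\|_{H^s(Z)}
  \lesssim\int\nu\,|f|_{s-1}\,dt+\|\nu f\|_{H^{s-1}}.
\end{equation}
By density, \eqref{eq:duhamel} and \eqref{eq:sup} with $\nu=1$ prove the assertion
about $f\in\cS$. By Cauchy--Schwarz, \eqref{eq:sup} also gives
\begin{equation}\label{eq:dyadic}
  \|\nu\eta_jG_+\eta_kf\|_{H^s}\lesssim2^{(j+k)/2}\|\nu\eta_kf\|_{H^{s-1}}.
\end{equation}

We claim that
$\|\eta_jG_+\eta_kf\|_{\cU_+}\lesssim2^{-\epsilon|j-k|}\|\eta_kf\|_{\cF_+}$ for some
$\epsilon>0$. Fix a large constant $C'$.
\begin{itemize}
\item If $|j-k|\leq C'$, use \eqref{eq:dyadic} with
$\nu=(\ang{t}-t)^{(\ell_+-\ell_0)/2}$.
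\item If $j>k+C'$, then $\eta_jG_+\eta_kf$ is supported in $\{t\geq|x|/4\}$ by
\eqref{eq:speed}. Taking $\nu=1$ and using \eqref{eq:weights}, we obtain the
factor $2^{(j-k)(\ell_0+1/2)}$.
\item If $j<k-C'$, only the part of $\eta_kf$ in $\{t\leq-|x|/4\}$ contributes.
Inserting a conic cutoff and taking $\nu=1$, we obtain the factor
$2^{(j-k)(\ell_++1/2)}$.
\end{itemize}
This proves the claim, and Schur's test bounds $G_+\colon\cF_+\to\cU_+$. The same
proof applies to $G_-$.

The weight $(\ang{x}w_\pm)^{-1}$ is the weight $w_\mp$ for the orders
$(-1-\ell_+,-1-\ell_0)$. Duality therefore gives the bounds for integers $s\leq0$,
and interpolation gives them for all $s$.

Finally, the operators $[P,\eta_{\leq j}]\colon\cU_+\to\cF_+$ are uniformly bounded
and tend to zero on $C_c^\infty$, hence strongly. Letting $j\to\infty$ in
\begin{equation}\label{eq:cutoff}
  \eta_{\leq j}u=G_+\eta_{\leq j}Pu+G_+[P,\eta_{\leq j}]u
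\end{equation}
proves \eqref{eq:left}.
\end{proof}

\section{Frequency localizers}\label{sec:localizers}

Over $Z$ the sign of $\tau$ need not separate $\Sigma_+$ from $\Sigma_-$, so we
correct $\chi_\pm(D_t)$ there. Choose properly supported pseudodifferential
operators $A_\pm$ of order zero such that $A_++A_-=1$ and $A_\pm$ is microlocally
zero near $\Sigma_\mp$. Set
\[
  \Pi_\pm=\chi_\pm(D_t)\,\kappa+A_\pm(1-\kappa).
\]
These operators have order $(0,0)$, and
\begin{equation}\label{eq:Pi}
  \Pi_++\Pi_-=1,\qquad
  \Pi_\pm-\chi_\pm(D_t)\colon H^{s,-\infty}\to H^{s,\infty}.
\end{equation}
Let $I=(-\mu,\mu)$. By (A3), $\tau^2-H_\pm$ is invertible for $\tau\in I$. The
next lemma is the corresponding elliptic estimate for $P$.

\begin{lemma}\label{lem:low}
Let $\sigma\in\RR$, let $w$ be a weight, and let $u\in\cS'$. Suppose that
$Pu\in H^{\sigma,-\infty}$ and that $\phi(D_t)Pu\in H^\sigma_w$ for all
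$\phi\in C_c^\infty(I)$. Then
\[
  \phi(D_t)\kappa u\in H^{\sigma+2}_w\ \text{ for all }\phi\in C_c^\infty(I),
  \qquad [P,\Pi_+]u\in H^\sigma_w.
\]
\end{lemma}

\begin{proof}
Put $v=\kappa u$ and $y=[P,\kappa]u$.

\emph{Step 1: regularity.} Let $\Gamma$ be a Fourier multiplier whose symbol lies
in $S^0$, equals $1$ for $|\tau|\leq|\zeta|/4$, and vanishes for large $\xi$ with
$|\tau|\geq|\zeta|/3$. By \eqref{eq:elliptic} and (T2), and because $y$ has compact
support,
\begin{equation}\label{eq:Gamma}
  \Gamma v\in H^{\sigma+2,-\infty},\qquad\Gamma y\in H^{\sigma+1,\infty}.
\end{equation}
The operator $\ang{D_t}^{-M}(1-\Gamma)$ has order $(-M,0)$. Hence, for large $M$
and all $\phi\in C_c^\infty(I)$,
\begin{equation}\label{eq:start}
  \ang{D_t}^{-M}v\in H^{\sigma+2,-\infty},\qquad
  \phi(D_t)Pv=\phi(D_t)(\kappa Pu+y)\in H^\sigma_w.
\end{equation}

\emph{Step 2: commutators.} Let $\psi'\in C_c^\infty(I)$, and let $c$ satisfy
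$|\partial_t^k\partial_z^\alpha c|\lesssim\ang{x}^{-k}$, as the coefficients of $P$
do. By Taylor's formula, the left symbol of $\psi(D_t)\circ c$ is, for $k\geq1$,
\begin{equation}\label{eq:taylor}
  \sum_{j<k}\frac{\psi^{(j)}(\tau)}{j!}D_t^jc
  +\int_0^1\!\!\int_\RR\frac{(1-\lambda)^{k-1}}{2\pi(k-1)!}\,e^{it'\tau}\,
  \widehat{\psi^{(k)}}(t')\,D_t^kc(t+\lambda t',z)\,dt'\,d\lambda .
\end{equation}
Since $\widehat{\psi^{(k)}}$ is Schwartz, the integral and all its derivatives are
$O(\ang{x}^{-k}\ang{\tau}^{-\infty})$. Thus $[P,\psi(D_t)]$ has order $(2,-1)$.
Moreover, if $\tilde\phi\in C_c^\infty(I)$ equals $1$ near $\supp\psi'$, then
$[P,\psi(D_t)](1-\tilde\phi(D_t))\ang{D_t}^M$ has order $(2,-k)$ for every $k$. By
\eqref{eq:start}, for any weight $\tilde w$,
\begin{equation}\label{eq:comm}
  \tilde\phi(D_t)v\in H^{\sigma+2}_{\tilde w}\quad\Longrightarrow\quad
  [P,\psi(D_t)]v\in H^\sigma_{\ang{x}\tilde w}.
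\end{equation}

\emph{Step 3: decay.} Consider the weights $w_\ell=(w^{-1}+\ang{x}^{-\ell})^{-1}$.
They satisfy $w_{\ell+r}\leq\min(w,\ang{x}^rw_\ell)$, and $w_\ell\asymp w$ for large
$\ell$. We show that $\phi(D_t)v\in H^{\sigma+2}_{w_\ell}$ for all
$\phi\in C_c^\infty(I)$ and all $\ell$. For very negative $\ell$ this follows from
\eqref{eq:start}. Suppose it holds for some $\ell$, and let $v_\phi=\phi(D_t)v$. Then
$Pv_\phi\in H^\sigma_{w_{\ell+r}}$ by \eqref{eq:start} and \eqref{eq:comm}.

Take a real $\tilde\phi\in C_c^\infty(I)$ equal to $1$ on $\supp\phi$, and set
\[
  \tilde P_\pm=P_\pm+i\ang{D_t}^2\bigl(1-\tilde\phi(D_t)\bigr).
\]
For $\lambda\geq\mu^2$ we have
$|\tau^2-\lambda+i\ang{\tau}^2(1-\tilde\phi(\tau))|\gtrsim\tau^2+\lambda$. So
$\tilde P_\pm\colon H^2\to L^2$ is invertible by the spectral theorem, and its
inverse has order $(-2,0)$ by (T1).

Write $1=\theta_++\theta_-$, where $\theta_\pm$ is a smooth function of $t/\ang{x}$
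supported in $\{\pm t\geq-\ang{x}/2\}$. By \eqref{eq:coeff} at $t=0$, the function
$V_+-V_-$ and its derivatives are $O(\ang{z}^{-r})$. Hence $\theta_\pm(P_\pm-P)$ has
order $(2,-r)$. By \eqref{eq:taylor}, so does $[\tilde P_\pm,\theta_\pm]$. Since
$\tilde P_\pm v_\phi=P_\pm v_\phi$,
\[
  \tilde P_\pm\theta_\pm v_\phi=\theta_\pm Pv_\phi+\theta_\pm(P_\pm-P)v_\phi
  +[\tilde P_\pm,\theta_\pm]v_\phi\in H^\sigma_{w_{\ell+r}}.
\]
Thus $v_\phi\in H^{\sigma+2}_{w_{\ell+r}}$, and the first assertion follows by
induction.

\emph{Step 4: the commutator with $\Pi_+$.} We have
\begin{align*}
  [P,\Pi_+]u={}&[P,\chi_+(D_t)]v+\chi_+(D_t)\Gamma y\\
  &+\bigl(\chi_+(D_t)(1-\Gamma)-A_+\bigr)y+[P,A_+](1-\kappa)u.
\end{align*}
The first line lies in $H^\sigma_w$ by \eqref{eq:comm} and \eqref{eq:Gamma}. The
symbol of $\chi_+(D_t)(1-\Gamma)$ lies in $S^0$, and this operator agrees
microlocally with $A_+$ near $\Sigma$ over $\supp\kappa$. So the second line is a
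first order pseudodifferential operator, microlocally zero near $\Sigma$, applied
to a compactly supported cutoff of $u$. Off $\Sigma$, $u$ is microlocally in
$H^{\sigma+2}$. Hence the second line lies in $H^{\sigma+1,\infty}$.
\end{proof}

Fix $\psi_\pm\in C^\infty(\RR)$ supported in $\{\pm\tau\geq\mu/2\}$ with
$\chi_\pm-\psi_\pm\in C_c^\infty(I)$.

\begin{corollary}\label{cor:solutions}
If $h\in H^{s,-\infty}$ and $Ph=0$, then
\[
  [P,\Pi_\pm]h\in\cS,\qquad\Pi_\pm h-\psi_\pm(D_t)h\in H^{s,\infty},\qquad
  \WF(\Pi_\pm h)\cap\Sigma_\mp=\varnothing.
\]
\end{corollary}

\begin{proof}
Lemma~\ref{lem:low} applies with every $\sigma$ and $w$. With \eqref{eq:Pi}, this
gives the first two statements. By \eqref{eq:Gamma}, $\Pi_\pm h$ differs by a
smooth function from $\chi_\pm(D_t)(1-\Gamma)\kappa h+A_\pm(1-\kappa)h$. Both
operators here are pseudodifferential and microlocally zero near $\Sigma_\mp$.
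\end{proof}

\section{Construction of the Feynman propagator}\label{sec:construction}

Let $\cN=\{h\in H^{s,\ell_0}:Ph=0\}$, a closed subspace of $H^{s,\ell_0}$. We first
prove uniqueness for both the Feynman and the anti-Feynman problem.

\begin{proposition}\label{prop:unique}
Let $h\in\cN$. If $\Pi_\pm h\in\cU_\pm$ for both signs, or if
$\Pi_\pm h\in\cU_\mp$ for both signs, then $h=0$.
\end{proposition}

\begin{proof}
Consider the first case. By Corollary~\ref{cor:solutions} and \eqref{eq:left},
$\Pi_\pm h=\pm G_\pm v$ with $v=[P,\Pi_+]h\in\cS$. By
Proposition~\ref{prop:causal}, every $|h|_k$ is bounded, and $|\Pi_\mp h|_1\to0$ as
$t\to\pm\infty$. Corollary~\ref{cor:solutions} now applies with every $s$, so
\begin{equation}\label{eq:asymp}
  |h-\psi_\pm(D_t)h|_1(t)\to0\quad\text{as }t\to\pm\infty .
\end{equation}
The charge
\[
  Q=\Re\ang{(aD_t+B)h,h}_{L^2(\RR^n)}
\]
is constant in $t$, because $\partial_tQ=-\Im\ang{\gamma Ph,h}$ by \eqref{eq:form}.

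Take a real $\rho\in\cS(\RR)$ with $\|\rho\|_{L^2}=1$ and
$\supp\hat\rho\subset[-\mu/4,\mu/4]$, and let $\rho_T(t)=\rho(t-T)$. Since $a-1$ and
the coefficients of $B$ tend to zero at infinity,
\[
  Q=\int\rho_T^2\,Q\,dt=\ang{D_t(\rho_Th),\rho_Th}_{L^2(\RR^{n+1})}+o(1)
  \quad\text{as }T\to\pm\infty.
\]
By \eqref{eq:asymp}, $\rho_Th-\rho_T\psi_\pm(D_t)h\to0$ in $H^1$. The Fourier
transform of $\rho_T\psi_\pm(D_t)h$ is supported in $\{\pm\tau\geq\mu/4\}$.
Therefore
\[
  \pm Q\geq\frac\mu4\limsup_{T\to\pm\infty}\|\rho_Th\|_{L^2}^2 .
\]
In the second case the same argument gives this with $\mp Q$ on the left. In either
case $Q=0$ and $\rho_Th\to0$ in $L^2$.

As $\rho_Th$ is bounded in $H^2$, it also tends to zero in $H^1$. So
$|h|_1(t_j)\to0$ along some sequence $t_j\to-\infty$. Lemma~\ref{lem:energy},
applied to $\kappa h$, gives $h=0$ for $t\leq-T_0$. By \eqref{eq:speed}, the
function $[P,\eta_{\leq j}]h$ then vanishes on the past of any given compact set
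once $j$ is large. So \eqref{eq:cutoff} shows that $h=0$.
\end{proof}

\begin{lemma}\label{lem:equivalence}
Let $f\in\cY$, and let $u\in H^{s,\ell_0}$ satisfy $Pu=f$. Then $Ku$ is defined and
lies in $\cN$. Moreover, $u\in\cX$ if and only if \eqref{eq:integral} holds.
\end{lemma}

\begin{proof}
We have $\tilde\chi_\pm=1$ on $I\cup\supp\chi_\pm$. Hence $\Pi_\pm f\in\cF_\pm$ by
\eqref{eq:Pi}, and Lemma~\ref{lem:low} applies with $\sigma=s-1$ and both weights
$\ang{x}w_\pm$. Since $\chi_+\chi_-\in C_c^\infty(I)$, the lemma and \eqref{eq:Pi}
give
\[
  [P,\Pi_+]u\in\cF_+\cap\cF_-,\qquad\Pi_+\Pi_-u=\Pi_-\Pi_+u\in\cU_+\cap\cU_-.
\]
In particular $Ku\in\cN$. Set
\[
  u_\pm=G_\pm P\Pi_\pm u=G_\pm\bigl(\Pi_\pm f\pm[P,\Pi_+]u\bigr)\in\cU_\pm.
\]
Equation \eqref{eq:integral} says that $u=u_++u_-$. By \eqref{eq:Pi} and
\eqref{eq:left}, the condition $u\in\cX$ says that $\Pi_\pm u=u_\pm$ for both signs.
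So $u\in\cX$ implies \eqref{eq:integral}.

Conversely, suppose that $u=u_++u_-$. Then
\[
  h=\Pi_+u-u_+=u_--\Pi_-u
\]
lies in $\cN$. The first expression shows that $\Pi_-h\in\cU_+$, and the second
that $\Pi_+h\in\cU_-$. By the second case of Proposition~\ref{prop:unique}, $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}, parts \textup{(i)} and \textup{(ii)}]
The map $P\colon\cX\to\cY$ is bounded, and it is injective by
Proposition~\ref{prop:unique}.

By Corollary~\ref{cor:solutions} and the closed graph theorem,
$[P,\Pi_+]\colon\cN\to\cS$ is continuous. By Proposition~\ref{prop:causal}, $K$
therefore maps $\cN$ continuously to $H^{s+1,\ell}$ for $\ell_0<\ell<-1/2$. Thus
$K\colon\cN\to\cN$ is compact. If $h\in\cN$ and $h=Kh$, then $h\in\cX$ by
Lemma~\ref{lem:equivalence}, so $h=0$. By the Fredholm alternative, $1-K$ is
invertible on $\cN$.

Given $f\in\cY$, put $u_0=G_+\Pi_+f+G_-\Pi_-f$. Then $Pu_0=f$ and $Ku_0\in\cN$. The
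distribution
\[
  \GF f=u_0+(1-K)^{-1}Ku_0
\]
solves both $Pu=f$ and \eqref{eq:integral}, so it lies in $\cX$. This proves (i).

For (ii), let $u_1,u_2$ lie in two spaces $\cX$ and satisfy $Pu_1=Pu_2$. Work with
the smaller value of each of $s,\ell_0,\ell_+$ and the larger value of $\mu$. Both
choices of $\chi_\pm$ equal $1$ on $\supp\psi_\pm$, so $h=u_1-u_2\in\cN$ satisfies
$\psi_\pm(D_t)h\in\cU_\pm$. Corollary~\ref{cor:solutions} and
Proposition~\ref{prop:unique} give $h=0$.
\end{proof}

\begin{remark}
Suppose that $P$ is not self-adjoint, but that the coefficients of the first order
operator $P-P^*$ are $O(\ang{x}^{-1-r})$. Then \eqref{eq:de} still holds, so
Sections~\ref{sec:causal} and~\ref{sec:localizers} apply to $P$ and $P^*$, and $K$
is compact. The kernel of $P\colon\cX\to\cY$ lies in $\ker(1-K)$. Equation
\eqref{eq:integral} can be solved, linearly in $f$, on a subspace of $\cY$ of
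finite codimension. The remaining obstruction $h$ in Lemma~\ref{lem:equivalence}
lies in the finite dimensional space $\ker(1+K)$, by \eqref{eq:left}. Hence
$P\colon\cX\to\cY$ is Fredholm.
\end{remark}

\section{Singularities of solutions with compactly supported forcing}
\label{sec:regularity}

We now show that $\GF f$ has the singularities of the forward solution on
$\Sigma_+$ and those of the backward solution on $\Sigma_-$.

\begin{proof}[Proof of Theorem~\ref{thm:general}, part \textup{(iii)}]
Choose $s$ with $f\in H^{s-1}$, and let $h_\pm=\GF f-G_\pm f\in\cN$. Then
$\Pi_\pm h_\pm\in\cU_\pm$. By \eqref{eq:left} and Corollary~\ref{cor:solutions},
\[
  \Pi_\pm h_\pm=G_\pm[P,\Pi_\pm]h_\pm\in G_\pm\cS\subset C^\infty.
\]
So $\WF(h_\pm)=\WF(\Pi_\mp h_\pm)$, which does not meet $\Sigma_\pm$. Hence
\[
  \WF(\GF f)\cap\Sigma_\pm=\WF(G_\pm f)\cap\Sigma_\pm.
\]

Let $(x,\xi)$ lie in this set, and suppose that
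$\Phi_\lambda(x,\xi)\notin\WF(f)$ for all $\lambda\leq0$. By (T2), this half of the
bicharacteristic lies in $\WF(G_\pm f)$. Its projection is then an inextendible
null half-geodesic in $J^\pm(\supp f)\cap J^\mp(x)$. That set is bounded by
\eqref{eq:speed}, which contradicts (T3). This proves \eqref{eq:hadamard} on
$\Sigma$. Off $\Sigma$ it is elliptic regularity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assumptions (A1) and (A2) hold with $V_\pm=V_0$ and $r=1$. Since $V_0\to0$ at
infinity, the spectrum of $\Delta+m^2+V_0$ below $m^2$ consists of eigenvalues. By
hypothesis there are none, so (A3) holds with $\mu=m$.

By Theorem~\ref{thm:general}, $\GF$ is consistently defined and bounded on every
$H^{s-1,\ell_++1}$. It is therefore continuous from $\cE'$ to $\cS'$, and it
satisfies $P\GF f=f$ and \eqref{eq:hadamard}. Each $f\in\cE'$ lies in $\cX$ for some
$s$, so $\GF Pf=f$.
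\end{proof}

\section{Comparison with the 3sc construction}\label{sec:comparison}

In \cite{BDG2} the Feynman solution is the solution $u\in H^{s,\ell_0}$ which lies
in $H^{s,\ell_+}$ after a localizer is applied. The localizer is concentrated near
the sources of the flow and the excluded bound state frequencies. These lie at
infinity in the two regions $\{\mp t\geq|z|,\ \pm\tau\geq\mu\}$. If its
microsupport is small, its left symbol is therefore $b_++b_-$ modulo a rapidly
decreasing function, with
\[
  \supp b_\pm\subset\{\mp t\geq\ang{x}/6,\ \pm\tau\geq\mu/2\}.
\]
For such symbols and $u\in\cX$, \eqref{eq:weights} gives
\begin{equation}\label{eq:source}
  b_\pm(x,D)u=b_\pm(x,D)\chi_\pm(D_t)u\in H^{s,\ell_+}.
\end{equation}
So for $f\in H^{s-1,\ell_++1}$, and in particular for $f\in\cE'$, the distribution
$\GF f$ is the Feynman solution of \cite{BDG2}.

We can also recover the isomorphism in the form given there. Take $3\mu<m$, and let
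$\theta$ be smooth, equal to $0$ on $(-\infty,1/6]$ and to $1$ on $[1/5,\infty)$.
Put
\[
  W=\sum_\pm\theta\bigl(\mp t/\ang{x}\bigr)\psi_\pm(D_t),\qquad W'=q'(x,D_t).
\]
Here $q'$ is a finite sum of smooth products $c(t/\ang{x})\psi(\tau)$ with
$\psi'\in C_c^\infty$. We require $q'=1$ on both sets
$\{\pm t\leq\ang{x}/2,\ \pm\tau\geq-3\mu\}$, and $q'=0$ near the sinks, which lie at
infinity in $\{\pm t\geq|z|,\ \pm\tau\geq m\}$.

\begin{proposition}\label{prop:their}
Assume \textup{(A1)--(A3)} and $\ell_+-\ell_0\leq1$. Let $J=1-EP-R$ and
$J'=1-PE'-R'$, where $E,E'$ have order $(-2,0)$ and $R,R'$ have order $(0,-1)$. Set
\begin{align*}
  \cY_1&=\{v\in H^{s-1,\ell_0+1}:W'J'v\in H^{s-1,\ell_++1}\},\\
  \cX_1&=\{u\in H^{s,\ell_0}:WJu\in H^{s,\ell_+},\ Pu\in\cY_1\}.
\end{align*}
Then $P\colon\cX_1\to\cY_1$ is an isomorphism.
\end{proposition}

The cutoffs $G_\phi,G_\psi$ to the characteristic set in \cite[Section~4.1]{BDG2}
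have the form of $J,J'$. With this choice, $\cX_1$ and $\cY_1$ are the spaces of
\cite[Theorem~5.1]{BDG2} for the localizers built from $W$ and $W'$. The condition
involving $B_{\mathrm{src}}$ there is automatic when $\ell_+-\ell_0\leq1$. This is
the whole range of that theorem when $r=1$, as in Theorem~\ref{thm:main}.

\begin{proof}
If $u\in H^{s,\ell_0}$ and $Pu\in H^{s-1,\ell_0+1}$, then
$(1-J)u\in H^{s,\ell_0+1}\subset H^{s,\ell_+}$. So $J$ may be omitted from the
definition of $\cX_1$.

Let $v\in\cY_1$ and $f=v-PE'v=J'v+R'v$. Then $f\in H^{s-1,\ell_0+1}$ and
$W'f\in H^{s-1,\ell_++1}$. By \eqref{eq:taylor} with $k=1$, the operator
\[
  \bigl(1-\theta(\pm t/\ang{x})\bigr)\tilde\chi_\pm(D_t)(1-W')
\]
has order $(0,-1)$. With \eqref{eq:weights}, this shows that $f\in\cY$. Now
$u=E'v+\GF f$ solves $Pu=v$. It lies in $\cX_1$ by \eqref{eq:source}, since
$E'v\in H^{s,\ell_+}$.

Suppose next that $h\in\cX_1$ and $Ph=0$. By Corollary~\ref{cor:solutions},
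$\theta(-t/\ang{x})\Pi_+h\in H^{s,\ell_+}\subset\cU_+$. By \eqref{eq:speed}, this
cutoff equals $1$ near the past of any compact set, outside a bounded region. So for
$u=\Pi_+h$ the last term of \eqref{eq:cutoff} tends to zero locally, and
$\Pi_+h=G_+[P,\Pi_+]h\in\cU_+$. Likewise $\Pi_-h\in\cU_-$, and
Proposition~\ref{prop:unique} gives $h=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am} S.~Amar, \emph{Feynman propagators on exponentially decaying
perturbations of stationary spacetimes with compact Cauchy surface},
arXiv:2611.04133.

\bibitem{BGP} C.~B\"ar, N.~Ginoux and F.~Pf\"affle, \emph{Wave equations on
Lorentzian manifolds and quantization}, European Mathematical Society, 2007.

\bibitem{BDG1} D.~Baskin, M.~Doll and J.~Gell-Redman, \emph{The Klein--Gordon
equation on asymptotically Minkowski spacetimes: causal propagators},
arXiv:2409.01134.

\bibitem{BDG2} D.~Baskin, M.~Doll and J.~Gell-Redman, \emph{The Klein--Gordon
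equation on asymptotically Minkowski spacetimes: the Feynman propagator},
arXiv:2507.01600.

\bibitem{Be} R.~Beals, \emph{Characterization of pseudodifferential operators and
applications}, Duke Math. J. \textbf{44} (1977), 45--57.

\bibitem{DS} J.~Derezi\'nski and D.~Siemssen, \emph{An evolution equation approach
to linear quantum field theory}, arXiv:1912.10692.

\bibitem{DH} J.~J.~Duistermaat and L.~H\"ormander, \emph{Fourier integral
operators.~II}, Acta Math. \textbf{128} (1972), 183--269.

\bibitem{GHV} J.~Gell-Redman, N.~Haber and A.~Vasy, \emph{The Feynman propagator on
perturbations of Minkowski space}, Comm. Math. Phys. \textbf{342} (2016), 333--384.

\bibitem{GW1} C.~G\'erard and M.~Wrochna, \emph{The massive Feynman propagator on
asymptotically Minkowski spacetimes}, arXiv:1609.00192.

\bibitem{GW2} C.~G\'erard and M.~Wrochna, \emph{The massive Feynman propagator on
asymptotically Minkowski spacetimes~II}, arXiv:1806.05076.

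\bibitem{GW3} C.~G\'erard and M.~Wrochna, \emph{Hadamard property of the in and out
states for Klein--Gordon fields on asymptotically static spacetimes},
arXiv:1609.00190.

\bibitem{Ho} L.~H\"ormander, \emph{The analysis of linear partial differential
operators III, IV}, Springer, 1985.

\bibitem{IS} O.~Islam and A.~Strohmaier, \emph{On microlocalisation and the
construction of Feynman propagators for normally hyperbolic operators},
arXiv:2012.09767.

\bibitem{MV} M.~Molodyk and A.~Vasy, \emph{The Feynman propagator for massive
Klein--Gordon fields on radiative asymptotically flat spacetimes},
arXiv:2510.04308.

\bibitem{ON} B.~O'Neill, \emph{Semi-Riemannian geometry}, Academic Press, 1983.

\bibitem{Va} A.~Vasy, \emph{Essential self-adjointness of the wave operator and the
limiting absorption principle on Lorentzian scattering spaces}, J. Spectr. Theory
\textbf{10} (2020), 439--461.

\bibitem{Zw} M.~Zworski, \emph{Semiclassical analysis}, American Mathematical
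Society, 2012.

\end{thebibliography}

\end{document}
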